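# Dipolar Bosonic Crystal Orders in the Thermodynamic Limit and Their Detection in a Single Shot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that dipolar bosons in a one-dimensional optical lattice form crystals with true long-range order at strong coupling. The proof treats the continuum Schrödinger equation with the full dipolar tail and is uniform in the system size. It covers every rational filling $p/q$ and all but finitely many ratios of lattice depth to interaction strength. The groundstate is incompressible and its order has period $q$. We obtain the full distribution functions of the Bragg amplitude and of the particle number in windows of any length. They show that one image identifies the order, however large the system is.

---

Dipolar atoms and molecules give access to quantum matter shaped by long-range forces [1]. In optical lattices, these forces produce solids that can be imaged atom by atom [2]. When the repulsion competes with the lattice depth, it also displaces the atoms from the lattice minima, and a single-band Hubbard description becomes unreliable [3–5].

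Chatterjee, Lévêque, Schmiedmayer and Lode [3] studied this regime numerically for up to eleven bosons. They found a density-wave crystal state (*DWCS*) with occupations $[11],1,[11],1,[11]$, where $[11]$ is a spatially split pair. They proposed to detect it through the distribution $P_n(x)$ of the particle number at a position $x$, and left the thermodynamic limit open.

For large systems, crystals at fractional filling are known in classical lattice gases [6]. Their quantum versions have been predicted by strong-coupling expansions [7], bosonization [8] and Monte Carlo simulations of related chains [9]. Rigorous stability results concern lattice models with rapidly decaying couplings [10] and, recently, thin-torus quantum Hall systems [11]. The proofs of one-dimensional continuum quantum crystallization known to us rely on the Coulomb force of jellium [12].

In this Letter, we prove that the *DWCS* persists for all system sizes at strong coupling, and that it belongs to a family with a member at every rational filling. We also derive a detection protocol whose error is bounded independently of the size. The proofs are in the Supplementary Information (SI).

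Consider $N$ bosons on a ring of $S$ sites and length $L=\pi S$. We number them in increasing order and set $x_{j+N}=x_j+L$. With the units and interaction of Ref. [3],

$$
H=\sum_{j=1}^N\Big[-\tfrac12\partial_j^2+V\sin^2x_j+g\sum_{m\ge1}w(x_{j+m}-x_j)\Big],\qquad w(r)=\frac1{|r|^3+\alpha}. \tag{1}
$$

Write the filling as $\nu=N/S=p/q$ in lowest terms, and put $v=V/g$. We treat two ranges:

- **(A)** $\alpha=0$, any rational $\nu>0$, and any $v>0$.
- **(B)** $0<\alpha\le0.05$, any rational $\nu\le2$, and $0<v\le27$.

Range (B) includes the cutoff $\alpha=0.05$ of Ref. [3] and the filling $3/2$ of its *DWCS*.

A *crystal* is an increasing sequence with $y_{j+p}=y_j+q\pi$ that minimizes the potential energy per period. We call $v$ *exceptional* if the crystals can slide continuously along the lattice. For given $\nu$ and $\alpha$, only finitely many $v$ are exceptional. There are none if $p=1$, and none above $1.31$ if $\nu\le2$ (SI, Sec. S1). In particular, the ratio $v=8/6$ at which Ref. [3] displays the *DWCS* is not exceptional.

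Site $b$ is the interval $[\xi+b\pi,\xi+(b+1)\pi)$, where $\xi$ is a point that no crystal occupies. For $\nu\le2$ and $v>1.31$, one can take the barrier top $\xi=\pi/2$. Every crystal has site occupations

$$
n_b=\lfloor(b+1)\nu+\varphi\rfloor-\lfloor b\nu+\varphi\rfloor \tag{2}
$$

for some $\varphi$. We group the sites into *cells* of $q$ sites each. For a single-shot image with occupations $n_b$, define the Bragg amplitude

$$
\Theta=\frac1N\sum_{b=0}^{S-1}n_b\,e^{2\pi i\nu b}. \tag{3}
$$

At half-integer filling, this is the even–odd imbalance of Ref. [3].

**Theorem.** *Fix $\nu$, $\alpha$ and a nonexceptional $v$ in range (A) or (B), and fix a small $\eta>0$. There are $g_0,c>0$ such that the following holds for all $g\ge g_0$ and all multiples $S$ of $q$. Probabilities refer to the groundstate with $N=\nu S$, and $\varepsilon=e^{-c\sqrt g}$.*

*(i) Take any two cells. With probability at least $1-\varepsilon$, one crystal $y$ describes both: the atoms in these cells are exactly the $x_j$ for which $y_j$ lies in them, and each satisfies $|x_j-y_j|\le\eta$.*

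*(ii) For every $l\le S$, the number of atoms in $l$ given consecutive sites is $\lfloor\nu l\rfloor$ or $\lceil\nu l\rceil$ with probability at least $1-\varepsilon$.*

*(iii) Let $q\ge2$. With probability at least $1-\varepsilon$, $\Theta$ lies within $\varepsilon$ of one of the $q$ points*

$$
\Theta_k=\frac1p\sum_{l=k}^{k+p-1}e^{2\pi il/q},\qquad |\Theta_k|=\frac{|\sin\pi\nu|}{p\sin(\pi/q)} .
$$

*The $q$ peaks have equal weight.*

*(iv) There is a $\mu$, independent of $S$, such that the groundstate energies satisfy*

$$
E(N',S)-E(N,S)-\mu(N'-N)\ge c\,g\,|N'-N|\qquad\text{for all }N'\ge1 .
$$

Statements (i) and (iii) establish long-range order, with spontaneously broken lattice translation symmetry for $q\ge2$. Statement (iv) gives a Mott plateau of width at least $2cg$. At $\nu=3/2$, Eq. (2) is the pattern $2,1,2,1,\dots$, and (i) resolves each pair into two separated atoms. This is the *DWCS*. Two given neighboring sites are both doubly occupied with probability at most $\varepsilon$. The kinetic crystal of Ref. [3] is therefore excluded in this regime, as its numerics suggested for large systems.

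The proof has three steps. First, we write the potential energy as a sum of nonnegative one- and two-body terms that vanish on the crystals. Such a rewriting is known as a calibration in Frenkel–Kontorova theory [13]. We obtain a pairwise one for the infinite-range interaction by combining hull functions [14] with the duality of monotone transport [15]. Second, a local energy inequality gives a Peierls bound through exponential moments, an idea from constructive field theory [16]. Third, we prove that inequality by induction on the particle number: order in a chain lets us join copies of it at little cost, and this controls the energy of longer chains.

We now turn to detection. On a ring, the exact groundstate is unique and invariant under lattice translations. Hence $P_n(x)$ has the lattice period for any pixel size, and $\langle\Theta\rangle=0$ for $q\ge2$. Neither quantity reveals the period $q$.

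The full distribution of $\Theta$ does. At $\nu=3/2$ it has two sharp peaks at $\pm1/3$. In general, one image returns the amplitude and phase of the density wave with error probability at most $\varepsilon$. If each atom is registered independently with efficiency $\eta_{\rm det}$, the recorded sum (3) has conditional mean $\eta_{\rm det}\Theta$ and variance at most $1/(4N)$. The peaks thus survive losses in large systems.

The window distribution (ii) is a second test, for efficient detectors. When $q$ divides $l$, it is concentrated on a single integer, however long the window. In a Luttinger liquid, the number variance instead grows logarithmically with $l$ [17]. A general link between rigid particle numbers and broken translation symmetry was found in Ref. [18].

Our threshold $g_0$ depends on $\nu$, $\alpha$, $v$ and $\eta$, and we do not evaluate it. We therefore make no claim that the particular couplings simulated in Ref. [3] exceed it. Hard walls, irrational fillings and the limit $g\to\infty$ at fixed $V$ are not treated here.

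---

# Supplementary Information

Section S1 describes the classical crystals, and Sec. S2 decomposes the potential energy. Section S3 states the local energy inequality, Sec. S4 derives order from it, and Sec. S5 verifies its hypotheses at every size. Section S6 proves the Theorem.

We write $H/g=-\frac{h^2}2\sum_j\partial_j^2+U$ with $h=g^{-1/2}$, and set $a=\pi/\nu$. Constants $c,C>0$ may change from line to line. They depend only on $\nu,\alpha,v,\eta$.

## S1. Classical crystal orders

Put $r_0=0.1^{1/3}$ in range (B). In range (A), $r_0>0$ is a small number chosen below. Let $\bar w=w$ on $[r_0,\infty)$, and continue it by its tangent to all $r<r_0$. Then $\bar w$ is convex and decreasing.

Moreover, $\bar w\le w$ on $[0,\infty)$. For $\alpha=0$ this is convexity. For $\alpha>0$, let $r_\alpha=(2\alpha)^{1/3}\le r_0$. The difference between $w$ and its tangent at $r_\alpha$ is a positive function times $r(r-r_\alpha)^2(2r+r_\alpha)$, and $w$ is convex beyond $r_\alpha$, which gives the claim. We also use $|\bar w'(r)|\le3/r^4$ and $w''(r)\le12/r^5$ for $r>0$.

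For any real sequence with $x_{j+p}=x_j+q\pi$, define

$$
\mathcal E(x)=\sum_{j=1}^p\Big[v\sin^2x_j+\sum_{m\ge1}\bar w(x_{j+m}-x_j)\Big].
$$

The gaps $x_{j+1}-x_j$ in a period sum to $q\pi$, and $\mathcal E\to\infty$ if one of them tends to $-\infty$. So the minimum $\mathcal E_*$ is attained.

**Lemma 1.**

*(a) The minimizers of $\mathcal E$ are the crystals. They are strictly ordered, and all their gaps exceed $r_0$.*

*(b) The set $Z$ of positions occupied by crystals is either discrete or all of $\mathbb R$.*

*(c) The exceptional case $Z=\mathbb R$ occurs for only finitely many $v$. It does not occur if $p=1$ and $v>0$, or if $\nu\le2$ and $v>1.31$.*

*Proof.* (a) The ordering is Aubry's argument [19]. Each mixed derivative $\partial_j\partial_k\mathcal E$ is a sum of terms $-\bar w''$, and it is strictly negative because distant images contribute. If two minimizers crossed, their pointwise minimum and maximum would have total energy below $2\mathcal E_*$. If two distinct minimizers $x\le x'$ touched at $j$, then $\partial_j\mathcal E(x')<\partial_j\mathcal E(x)$, although both vanish. So distinct minimizers are strictly ordered.

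Compare $x$ with the minimizer $(x_{j+m}-l\pi)_j$. It follows that $x_{j+m}-x_j-l\pi$ has the sign of its mean $ma-l\pi$. Thus $x$ is increasing, and $x_{j+n}-x_j\ge\pi$ for $n=\lceil\nu\rceil$.

Suppose $x_{j+1}-x_j\le r_0<\pi/n$. One of the $n-1$ preceding gaps, say $x_i-x_{i-1}$, is then at least $\pi/n$. Add the equilibrium conditions of the atoms $i,\dots,j$, of which there are at most $n-1$. The push from the right is at least $|w'(r_0)|$, and the lattice exerts at most $v$ on each atom. The atoms left of $i$, taken in groups of $n$, are at distances at least $\pi/n,2\pi/n,\dots$. They push each atom by at most $3n\sum_k(k\pi/n)^{-4}=n^5/30$. Therefore

$$
|w'(r_0)|\le(n-1)\,(v+n^5/30).
$$

In range (B), the left side exceeds $28.7$ and the right side is below $28.1$. In range (A), we choose $r_0$ so small that the inequality fails for all $v$ in a given bounded interval. So all gaps exceed $r_0$. Since $\bar w\le w$, with equality beyond $r_0$, the minimizers are exactly the crystals.

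(b) Let $\mathcal B(z,v)=\min\{\mathcal E(x):x_0=z\}$. At a crystal, the Hessian of $\mathcal E$ is positive semidefinite with strictly negative off-diagonal entries. By Perron–Frobenius, a nonzero null vector has no vanishing component. The Hessian at fixed $x_0$ is thus positive definite.

Exactly one crystal has $x_0=z$ for each $z\in Z$, and constrained minimizers for nearby parameters are close to it. The implicit function theorem then makes $\mathcal B$ real analytic near $(z,v)$. Hence the accumulation points of $Z=\{z:\mathcal B(z,v)=\mathcal E_*\}$ form an open and closed subset of $\mathbb R$.

(c) We adapt a dichotomy known for twist maps [20]. The exceptional $v$ form a closed set. At such a $v_*$, the function $\mathcal B(z,v)-\mathcal B(0,v)$ is analytic near $\mathbb R\times\{v_*\}$. If exceptional values accumulate at $v_*$, it vanishes identically there. So in an interval $[0,v_{\max}]$, either finitely many or all values are exceptional. It remains to show that $\pi/2\notin Z$ for large $v$ in each range.

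In range (A), placing $p$ atoms in one well at spacing $v^{-1/5}$ gives $\mathcal E_*=O(v^{3/5})$. An atom at $\pi/2$ alone costs $v$.

For $\nu\le2$, suppose a crystal has $x_0=\pi/2$. By uniqueness, it is symmetric about that point. Since $x_m-x_{-m}\ge m\pi$, we get $x_m-x_0\ge m\pi/2$. Stability then requires

$$
0\le\partial_0^2\mathcal E\le-2v+24\,\zeta(5)\,(2/\pi)^5,
$$

so $v<1.31$. Finally, for $p=1$ we have $\mathcal E=v\sin^2x_0+\text{const}$. ∎

From now on, $v$ is nonexceptional. List $Z$ in increasing order as $(z_i)$, with $z_{i+d_0}=z_i+\pi$. The map from one atom of a crystal to the next is an increasing bijection of $Z$. So the crystals are

$$
y_j=z_{i+jd},\qquad i\in\mathbb Z,
$$

for an integer $d\ge1$ with $d_0/d=\nu$. Counting the $y_j$ below $\xi+b\pi$ gives Eq. (2).

## S2. Decomposition of the potential energy

Let $u_i(x)$ rise smoothly from $0$ to $1$ in a short interval around the midpoint of $(z_i,z_{i+1})$, with $u_{i+d_0}(x+\pi)=u_i(x)$. Let $\sigma$ be the staircase with $\sigma'=\sum_iu_i'$ and $\sigma(z_i)=i$. Define the Lipschitz function

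$$
\kappa(x,y)=\sum_i\big[u_i(x)(1-u_{i+d}(y))+(1-u_i(x))\,u_{i+d}(y)\big].
$$

It vanishes near each pair $(z_i,z_{i+d})$, and

$$
\kappa(x,y)\ge|\sigma(y)-\sigma(x)-d| . \tag{S1}
$$

Its mixed derivative is $-2\sum_iu_i'(x)u_{i+d}'(y)$. For short enough steps, this is supported where $y-x$ lies in a compact subset of $(r_0,\infty)$.

**Lemma 2.** *There are constants $e_*,\Lambda$ and $c_1>0$ such that, on every ring and for every $N\ge1$,*

$$
U=Ne_*+\Lambda(Na-L)+\tilde U,\qquad \tilde U=\sum_{j=1}^N\Big[W(x_j)+\sum_{m\ge1}T_m(x_j,x_{j+m})\Big], \tag{S2}
$$

*with the following properties.*

*(a) $W\ge0$ is Lipschitz and $\pi$-periodic, and it vanishes exactly on $Z$.*

*(b) $T_m(x+\pi,y+\pi)=T_m(x,y)\ge0$ for $x\le y$. Also $T_m(z_i,z_{i+md})=0$ and $T_1\ge c_1\kappa$.*

*(c) $T_m(x,y)-w(y-x)$ has Lipschitz constant at most $Cm^{-4}$.*

*Proof.* Put $\beta(z)=\mathcal B(z,v)-\mathcal E_*$, which is continuous and positive off $Z$. Define

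$$
k_0(x)=v\sin^2x-\frac{\beta(x)}{2p},\qquad k_1(x,y)=\bar w(y-x)-c_1\kappa(x,y),
$$

and $k_m(x,y)=\bar w(y-x)$ for $m\ge2$. For small $c_1$, all $\partial_x\partial_yk_m\le0$.

Ordered sequences with $x_{j+p}=x_j+q\pi$ form a compact set modulo $\pi$. On it, $\mathcal E-\mathcal E_*\ge p^{-1}\sum_{j=1}^p\beta(x_j)$. For small $c_1$, also $\mathcal E-\mathcal E_*\ge2c_1\sum_{j=1}^p\kappa(x_j,x_{j+1})$, because the right side vanishes near the crystals. Averaging these two bounds gives

$$
\frac1p\sum_{j=1}^p\Big[k_0(x_j)+\sum_mk_m(x_j,x_{j+m})\Big]\ge e_*:=\frac{\mathcal E_*}p . \tag{S3}
$$

Let $\mathcal K$ be the set of sequences $(A_m,B_m,\lambda_m)_{m\ge1}$ of two functions and a number such that:

- $A_m(x)+B_m(y)\le k_m(x,y)$ for all $x,y$;
- $A_m(x+\pi)=A_m(x)+\pi\lambda_m$ and $B_m(y+\pi)=B_m(y)-\pi\lambda_m$;
- $A_m$ and $B_m$ have Lipschitz constant at most $Cm^{-4}$, with $A_m(0)=0$ and $|B_m(0)|\le Cm^{-3}$.

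This set is convex, and compact under locally uniform convergence of each component. The $\pi$-periodic function

$$
\Phi(x)=k_0(x)+\sum_m\big[A_m(x)+B_m(x)-ma\lambda_m\big]
$$

depends continuously and affinely on the element of $\mathcal K$.

Let $\rho$ be a probability measure on $\mathbb R/\pi\mathbb Z$ with smooth positive density. It is the law of $X(t)$ for $t$ uniform in $[0,\pi]$, where $X$ is an increasing diffeomorphism with $X(t+\pi)=X(t)+\pi$. Put $Y_m(x)=X(X^{-1}(x)+ma)$, and define

$$
A_m'(x)=\partial_xk_m(x,Y_m(x)),\qquad B_m'(y)=\partial_yk_m(Y_m^{-1}(y),y).
$$

The gradient of $k_m-A_m-B_m$ vanishes on the graph of $Y_m$. Choose the integration constants so that $A_m(0)=0$ and this function is zero on the graph. It is then nonnegative everywhere, since $\partial_x\partial_yk_m\le0$.

The derivatives $A_m'$ and $B_m'$ are periodic, and equality on the graph forces their means to be opposite. The size bounds hold with $C$ independent of $X$, because $|Y_m(x)-x-ma|<\pi$. We have thus constructed an element of $\mathcal K$.

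The mean of $B_m(X(t+ma))$ over $t\in[0,\pi]$ equals that of $B_m(X(t))-ma\lambda_m$. Therefore

$$
\int\Phi\,d\rho=\frac1\pi\int_0^\pi\Big[k_0(X(t))+\sum_mk_m\big(X(t),X(t+ma)\big)\Big]dt\ge e_* .
$$

The last step is (S3) for $x_j=X(t+ja)$, averaged over $t$.

By equicontinuity, $\max_{\mathcal K}\int\Phi\,d\rho\ge e_*$ for every probability measure $\rho$. For a continuous function on a product of two compact convex sets that is affine in each argument, the minimum and maximum can be interchanged [21]. Hence one element of $\mathcal K$ has $\Phi\ge e_*$ everywhere. For this element, set

$$
W=\Phi-e_*+\frac\beta{2p},\qquad T_m(x,y)=w(y-x)-A_m(x)-B_m(y),\qquad \Lambda=\sum_mm\lambda_m .
$$

Equation (S2) follows from $\sum_{j=1}^N[B_m(x_{j+m})-B_m(x_j)]=-m\lambda_mL$. The positivity and Lipschitz bounds hold by construction. On a crystal, (S2) gives $\tilde U=0$, so each of its terms vanishes there. ∎

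Comparison with a crystal pair, using (b) and (c), gives

$$
T_m(x,y)\le w(y-x)+Cm^{-4}(y-x+m). \tag{S4}
$$

If $x$ and $y$ lie within $\eta'\le r_0/4$ of $z_i$ and $z_{i+md}$, it also gives

$$
T_m(x,y)\le Cm^{-4}\eta' . \tag{S5}
$$

## S3. Local energy inequality

Let $\tilde H=-\frac{h^2}2\sum_j\partial_j^2+\tilde U$. We define it by its quadratic form, with free (Neumann) boundary conditions, in two geometries.

- A **ring** has configurations $x_1\le\dots\le x_N\le x_1+L$, modulo a common shift by $L$. Its groundstate is unique and positive. It is therefore invariant under cyclic renumbering and under shifts by $\pi$, and it is the bosonic groundstate of (1). The ring is *commensurate* if $L=Na$.
- An **open chain** has $x_1\le\dots\le x_n$ in a bounded interval $I$. Only the terms of $\tilde U$ involving these $n$ atoms are kept.

Let $e_n\ge0$ be the infimum over $I$ of the groundstate energy of the open chain. Split a chain into two groups and drop the interactions between them. When one group is held fixed, the other is an open chain in some interval. Hence $e_{n+m}\ge e_n+e_m$, and

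$$
e:=\lim_n e_n/n=\sup_ne_n/n .
$$

By (S5), wavepackets of width $\sqrt h$ placed on a crystal cost at most $C\sqrt h$ per atom. So $e\le C\sqrt h$, and a commensurate ring has groundstate energy at most $CN\sqrt h$.

Define the local energy $Q_j=W(x_j)+T_1(x_j,x_{j+1})$. The second term is omitted for the last atom of an open chain.

**Lemma 3.** *Let $\delta\ge e$. Suppose that an open chain or commensurate ring of $n$ atoms has groundstate energy $\tilde E\le ne+\delta$, and that $e_m\ge me-\delta$ for all $m<n$. Let $B$ be a nonempty set of indices whose complement consists of $k$ runs of consecutive indices. Then*

$$
\tilde H-\tilde E\ \ge\ \sum_{j\in B}Q_j-|B|e-(k+1)\delta\ \ge\ \sum_{j\in B}(Q_j-4\delta). \tag{S6}
$$

*Proof.* Hold the atoms in $B$ fixed and drop their kinetic energy. Keep the $Q_j$ with $j\in B$ and the terms internal to each run. All other terms are nonnegative and can be dropped. A run of $m$ atoms is an open chain, so it contributes at least $me-\delta$. The second inequality uses $k\le|B|+1$. ∎

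## S4. Peierls estimate

Define the *height* $\theta_j=\sigma(x_j)-jd$, and let $\ell_j$ be the nearest integer, with ties rounded down. On a commensurate ring, $\theta_{j+N}=\theta_j$. Take $\eta<\operatorname{dist}(\xi,Z)$ so small that the $\eta$-neighborhood of $Z$ avoids the steps of $\sigma$. Put

$$
f_j=\kappa(x_j,x_{j+1})+\big(2\operatorname{dist}(x_j,Z)/\eta-1\big)_+ ,
$$

omitting $\kappa$ for the last atom of an open chain. Each $f_j$ is Lipschitz, and Lemma 2 gives $Q_j\ge c_2f_j$ for some $c_2>0$.

Call $j$ *bad* if $f_j\ge1/4$, and *good* otherwise. If $j$ is good, then $\theta_j=\ell_j$ and $|x_j-z_{\ell_j+jd}|<\eta$. By (S1), a good $j$ also has $\ell_{j+1}=\ell_j$ and $x_{j+1}-x_j\ge r_1$, for a constant $r_1\in(0,r_0/2)$. For every $j$, (S1) gives $x_{j+1}-x_j\le C(1+f_j)$.

**Lemma 4.** *There is a $\delta_0>0$ such that, under the hypotheses of Lemma 3 with $\delta\le\delta_0$ and $h$ small, the groundstate satisfies*

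$$
\Pr(\text{all }j\in B\text{ are bad})\le e^{-c|B|/h},\qquad\langle f_j^2\rangle\le C,\qquad\Pr(\ell_j\ne\ell_k)\le e^{-c/h}
$$

*for all $B$, $j$ and $k$. The constants do not depend on $n$ or $I$.*

*Proof.* Let $\psi>0$ be the normalized groundstate, and put $G=e^{-(\tilde H-\tilde E)/h}$. Consider the stationary Markov chain $x(t)$, $t\in\mathbb Z$, with law $\psi^2$ and transition kernel $\psi(x)^{-1}G(x,x')\psi(x')$. On a ring, we lift its paths to the covering space, so that height increments are well defined.

*Exponential moments.* We use a weighted estimate of Agmon type [22]. For index sets $A,B$, signs $\tau_j=\pm1$ and $0\le s\le1$, put

$$
F_s=\gamma\Big(s\sum_{j\in B}f_j+\sum_{j\in A}\tau_j\theta_j\Big),\qquad0<\gamma\le c_2 .
$$

Each coordinate enters at most three terms, so $|\nabla F_s|^2\le C\gamma^2(|A|+|B|)$. Let $\phi_s=e^{F_s/h}G^se^{-F_0/h}\phi$. Integration by parts gives

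$$
\frac h2\frac d{ds}\|\phi_s\|^2=\Big\langle\phi_s,\Big[\gamma\sum_{j\in B}f_j-(\tilde H-\tilde E)+\tfrac12|\nabla F_s|^2\Big]\phi_s\Big\rangle .
$$

This also holds on a ring, where $F_s$ changes only by a constant under a shift by $L$, so that $\phi_s$ is periodic.

By (S6), the bracket is at most $(4\delta+C\gamma^2)(|A|+|B|)$. For empty $B$ we simply use $\tilde H\ge\tilde E$. Fix $\gamma$ with $C\gamma\le1/16$, and set $\delta_0=\gamma/64$. Then

$$
\big\|e^{F_1/h}\,G\,e^{-F_0/h}\big\|\le e^{\gamma(|A|+|B|)/8h}. \tag{S7}
$$

Taking $B=\{j\}$ and $A$ empty gives $\langle e^{\gamma f_j/h}\rangle\le e^{\gamma/8h}$, and hence $\langle f_j^2\rangle\le C$.

Say that $(j,t)$ *jumps* if $|\theta_j(t+1)-\theta_j(t)|\ge1/4$. An exponential moment involving several time steps is the matrix element, in $\psi$, of a product of operators of the form (S7). Apply Markov's inequality and sum over the signs of the jumps. Any $M$ specified distinct events of the form "$(j,t)$ is bad" or "$(j,t)$ jumps" then occur together with probability at most $\varepsilon_1^M$, where

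$$
\varepsilon_1=2e^{-\gamma/8h}.
$$

This proves the first bound of the lemma.

*Contours.* Let $j<k$, with $k-j<N$ on a ring. Work in the grid $\{j,\dots,k\}\times\mathbb Z$ of indices and times. Call an edge *broken* if $\ell$ differs at its two ends.

If the edge from $(i,t)$ to $(i+1,t)$ is broken, then $(i,t)$ is bad. If the edge from $(i,t)$ to $(i,t+1)$ is broken, then $(i,t)$ is bad or jumps. Each such event accounts for at most two edges. So $s$ given edges are all broken with probability at most $2^s\varepsilon_1^{s/2}$.

Group the broken edges into clusters, joining two edges when they bound a common plaquette. Each edge has at most six neighbors, so at most $17^s$ connected sets of $s$ edges contain a given edge. A given edge thus lies in a cluster of at least $s$ edges with probability at most $(34\sqrt{\varepsilon_1})^s$.

The increments of $\ell$ on one cluster sum to zero around every plaquette. Their sum along a path therefore depends only on its endpoints. Suppose a cluster is finite and contains no edge of column $j$ or column $k$. A path from $(j,0)$ to $(k,0)$ can avoid it by following these columns and crossing at a late time. Such a cluster contributes nothing to $\ell_k(0)-\ell_j(0)$.

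Consequently, if $\ell_j(0)\ne\ell_k(0)$, some edge from $(i,0)$ to $(i+1,0)$ lies in a cluster that is infinite or reaches one of the two columns. That cluster has at least $\min(i-j+1,k-i)$ edges. Summing over $i$ gives

$$
\Pr(\ell_j\ne\ell_k)\le2\sum_{s\ge1}(34\sqrt{\varepsilon_1})^s\le e^{-c/h}.\qquad∎
$$

## S5. Energy of chains of arbitrary length

**Lemma 5.** *For every $\delta\in(0,\delta_0]$ and all sufficiently small $h$, we have $e_n\ge ne-\delta$ for all $n$. Moreover, every commensurate ring has groundstate energy $\tilde E\le Ne+\delta$.*

*Proof.* We choose a large integer $K$, a small $\eta'$, a large multiple $R$ of $K+1$, and a small $h$, in this order. None of them depends on $n$. Below, $o(1)$ refers to $h\to0$, uniformly in $n$.

For $n,N\le4R$, both claims follow from $e_n\ge0$ and the wavepacket bounds of Sec. S3. Let $n>4R$, and assume $e_m\ge me-\delta$ for all $m<n$. Choose an interval in which the chain has groundstate $\psi$ with energy

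$$
\tilde E\le e_n+\delta/2\le ne+\delta .
$$

Lemmas 3 and 4 apply to this chain.

*Step 1: localization near the two ends.* Apply the first inequality in (S6) with $B$ equal to the first $R$ and last $R$ indices. This gives

$$
\sum_{j\in B}\langle Q_j\rangle\le2\delta+2Re\le3\delta .
$$

So each end contains a window of $K+1$ consecutive indices such that the two windows together have $\sum\langle Q_j\rangle\le3\delta(K+1)/R$.

Since $W>0$ off $Z$, we can choose $R$ so large that all window atoms lie within $\eta'/2$ of $Z$ with probability at least $0.9$. By Lemma 4, their integer heights all agree with probability at least $0.9$. There are $d_0$ crystals modulo shifts by $\pi$. Hence there is a crystal $y$ such that, with probability at least $0.8/d_0$, all window atoms lie within $\eta'/2$ of $y_j+l\pi$ for a common integer $l$.

Let $\chi_0$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. Put

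$$
\chi=\sum_l\prod_{j\in\text{windows}}\chi_0\Big(\frac{x_j-y_j-l\pi}{\eta'}\Big),\qquad\phi=\frac{\chi\psi}{\|\chi\psi\|}.
$$

The terms of $\chi$ have disjoint supports, so $\phi^2\le2d_0\psi^2$. The identity

$$
\langle\chi\psi,(\tilde H-\tilde E)\chi\psi\rangle=\tfrac{h^2}2\|\psi\nabla\chi\|^2
$$

shows that $\phi$ has energy $\tilde E+o(1)$.

*Step 2: a block that can be repeated.* Discard the outermost atom of each window and all atoms beyond them. Condition $\phi$ on the discarded coordinates, which determine $l$, and translate the remaining *block* by $-l\pi$. This gives an ensemble of wavefunctions for the block.

In each of them, the first $K$ and last $K$ atoms lie within $\eta'$ of $y_j$. In particular, they vanish near the constraints imposed by the discarded neighbors, and they extend by zero. The mean energy of the block is at most $\tilde E+o(1)$, since only nonnegative terms were removed.

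Let $n'$ be the smallest multiple of $p$ with $n'\ge n$. Fill the missing indices in $\{1,\dots,n'\}$ with wavepackets of width $\sqrt h$ centered at $y_j$. The indices $1$ and $n'$ are among these *fillers*. We use the resulting state in two ways:

- We place $k$ independent copies in a row, shifted by $n'a$, to obtain a trial state for an open chain of $kn'$ atoms.
- If $n=n'$, we close one copy periodically to obtain a trial state for the commensurate ring. Its periodic images then play the role of the other copies.

*Step 3: the cost of joining.* A run of fillers has at most $2R+p$ atoms, so its own energy is $o(1)$. Every remaining pair straddles an interface between a block and fillers. There are two interfaces per copy, and each is straddled by at most $m$ pairs with index difference $m$.

For $m\le K$, both atoms lie within $\eta'$ of the crystal. By (S5), these pairs cost at most $C\eta'$ per copy.

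For $m>K$, we claim that $\langle T_m\rangle\le Cm^{-3}$. By Lemma 4 and $\phi^2\le2d_0\psi^2$, every gap has mean at most $C$. This bounds the second term in (S4).

For the first term, the gap at the interface is at least $r_0/2$, so $w\le C$ always. At least $m/3$ of the $m$ gaps between the two atoms lie either in complete copies or within a single copy.

- In the first case, the fillers fix the lengths of these copies, so the distance is at least $cm$.
- In the second case, a gap shorter than $r_1$ requires a bad index. By Lemma 4, half or more of $\lceil m/3\rceil$ given gaps are that short with probability at most $2d_0(2e^{-c/2h})^{m/3}\le Cm^{-3}$. Otherwise, the distance is again at least $cm$.

Thus $\langle w\rangle\le Cm^{-3}$, which proves the claim. The pairs with $m>K$ therefore cost at most $C/K$ per copy.

The energy per copy is at most $e_n+\delta/2+C/K+C\eta'+o(1)$. Our choices make this at most $e_n+\delta$. Hence $e_{kn'}\le k(e_n+\delta)$, and letting $k\to\infty$ gives

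$$
ne\le n'e\le e_n+\delta .
$$

This closes the induction. For $n=N$ a multiple of $p$, the ring trial state gives $\tilde E\le e_N+\delta\le Ne+\delta$. ∎

## S6. Full distribution functions and incompressibility

By Lemma 5, Lemmas 3 and 4 apply to every commensurate ring once $h$ is small. We now prove the Theorem, decreasing $c$ where needed.

**Proof of (i).** Let the second cell start $M/\nu$ sites after the first, where $M$ is a multiple of $p$. Let $\mathcal G_j$ be the event that the indices $j,\dots,j+p+1$ and $j+M,\dots,j+M+p+1$ are all good and share one integer height. Lemma 4 gives $\Pr(\mathcal G_j^c)\le Ce^{-c/h}$, uniformly in $j$, $M$ and $S$.

Suppose $x_j$ is the last atom before the first cell and $\mathcal G_j$ holds. The listed atoms then lie within $\eta$ of one crystal, and on the same side of every site boundary as their crystal positions. A crystal has exactly $p$ atoms per cell, so the event in (i) occurs.

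By translation invariance, we may average the failure probability over the $S$ possible starting sites. A gap contains at most $1+(x_{j+1}-x_j)/\pi$ site boundaries. The failure probability is therefore at most

$$
\frac1S\sum_{j=1}^N\Big\langle\Big(1+\frac{x_{j+1}-x_j}\pi\Big)\mathbf 1_{\mathcal G_j^c}\Big\rangle\le Ce^{-c/2h},
$$

by Cauchy–Schwarz and $\langle f_j^2\rangle\le C$.

**Proof of (ii).** Apply (i) to the cells containing the two ends of the window. The atoms are numbered consecutively, so the count in the window equals that of the crystal. By Eq. (2), this is $\lfloor\nu l\rfloor$ or $\lceil\nu l\rceil$.

**Proof of (iii).** The amplitude $\Theta$ is the average over cells $J$ of

$$
\Theta^J=\frac1p\sum_{b\in J}n_be^{2\pi i\nu b}.
$$

For a crystal, Eq. (2) places the occupations $\lceil\nu\rceil$ on those sites whose phases $e^{2\pi i\nu b}$ form an arc of consecutive $q$th roots of unity. Hence $\Theta^J$ equals some $\Theta_k$, independently of $J$.

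The number $N_J$ of atoms in cell $J$ has mean $p$, and it equals $p$ on the event in (i). So the expectation of $N_J$ on the complementary event is at most $p\varepsilon$. Since $|\Theta^J|\le N_J/p$, we obtain $\langle|\Theta^J-\Theta^0|\rangle\le2\varepsilon$ for every $J$. Thus

$$
\langle|\Theta-\Theta^0|\rangle\le2\varepsilon .
$$

Also, $\Theta^0$ is one of the $\Theta_k$ with probability at least $1-\varepsilon$. Markov's inequality gives the claim after decreasing $c$. A shift by one site multiplies $\Theta$ by the primitive root $e^{2\pi i\nu}$, so the peaks have equal weight.

**Proof of (iv).** Let $\tilde E(N')$ be the groundstate energy of $\tilde H$ for $N'$ atoms on $S$ sites. Holding one atom fixed, as in Lemma 3, gives

$$
\tilde E(N')\ge e_{N'-1}\ge N'e-2\delta , \tag{S8}
$$

where $e_0=0$. This holds whether or not the ring is commensurate.

Now replace $T_1$ by $T_1+t[\sigma(y)-\sigma(x)-d]$, with $t=\pm c_1/2$. By (S1), properties (a)–(c) of Lemma 2 persist with $c_1$ halved. So Secs. S3–S5 apply to both modified Hamiltonians.

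On a ring, the replacement only adds the constant $td(N-N')$, which vanishes at commensurate filling. By (S8) and Lemma 5, $e$ is the limiting energy per atom of commensurate rings, so $e$ is unchanged. Applying (S8) with the appropriate sign of $t$ gives

$$
\tilde E(N')-N'e\ge\tfrac12c_1|N'-N|-2\delta .
$$

Lemma 5 also gives $\tilde E(N)-Ne\le\delta$. Choose $\delta\le c_1/12$ and subtract. By (S2), statement (iv) follows with $\mu=g(e_*+\Lambda a+e)$ and $c=c_1/4$. ∎
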